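\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=red,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[A short proof of slow motion with $p$-Laplacian diffusion]
{A short proof of slow motion for $p$-Laplacian diffusion problems with bistable reaction terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{$p$-Laplacian; transition layers; metastability; energy lower bounds}
\subjclass[2020]{35K92, 35K57, 35B36, 35B25}

\begin{abstract}
Folino, Plaza and Strani showed that transition layers of
\[
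u_t=\e^p(|u_x|^{p-2}u_x)_x-F'(u),\qquad F(u)=\frac1{2n}|1-u^2|^n,
\]
on a bounded interval with Neumann boundary conditions, persist for an exponentially long time if $n=p>1$, and for an algebraically long time if $n>p>1$. We give a short proof of both theorems. The exponential lower bound on the energy, which is the difficult step, is obtained by integrating Young's inequality with a suitable weight. The algebraic one follows from a first order differential inequality. In both cases the argument enlarges the range of admissible exponents and gives the optimal rate in the energy bound.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The competition between weak diffusion and a bistable reaction produces patterns which, although far from equilibrium, hardly move. The standard example is the \emph{Allen--Cahn equation} $u_t=\e^2u_{xx}+u-u^3$, with $0<\e\ll1$. Its solutions develop thin layers between the phases $\pm1$, and in one space dimension these layers travel with exponentially small speed. This \emph{metastability} was analyzed with dynamical systems methods by Carr and Pego \cite{CP} and Fusco and Hale \cite{FH}. Bronsard and Kohn \cite{BK} introduced an \emph{energy approach}, which gives persistence for times longer than any power of $1/\e$, and Grant \cite{Grant} refined it to reach exponential times. For degenerate potentials, algebraic bounds on the speed are due to Bethuel and Smets \cite{BS}.

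This paper concerns the $p$-Laplacian model
\begin{equation}\label{eq:model}
u_t=\e^p(|u_x|^{p-2}u_x)_x-F'(u),\qquad F(u)=\frac1{2n}|1-u^2|^n,
\end{equation}
for $x\in(a,b)$, $t>0$ and real exponents $n\geq p>1$, with
\begin{equation}\label{eq:data}
u_x(a,t)=u_x(b,t)=0,\qquad u(x,0)=u_0(x).
\end{equation}
The associated renormalized energy is
\[
E_\e[u]:=\int_a^b e_\e(u)\,dx,\qquad e_\e(u):=\frac{\e^{p-1}|u_x|^p}{p}+\frac{F(u)}{\e}.
\]
We write
\[
q:=\frac p{p-1},\qquad c_p:=\int_{-1}^1\big(qF(s)\big)^{1/q}ds,\qquad
\lambda_p:=2^{1-1/p}(p-1)^{-1/p}.
\]
Throughout, $v:[a,b]\to\{-1,1\}$ is a step function with $N\geq1$ jumps $h_1<\dots<h_N$, and $r>0$ is such that the intervals $(h_i-r,h_i+r)$ are disjoint and contained in $(a,b)$. For initial data converging to $v$ in $L^1$ as $\e\to0$, Folino, Plaza and Strani \cite{FPS} established the following results.
\begin{itemize}
\item[(a)] \emph{Critical case $n=p$} \cite[Theorem 3.5]{FPS}. Let $0<A<\sqrt2\,r\lambda_p$. If the initial energy is at most $Nc_p+C\exp(-Ap/2\e)$, then the solutions converge to $v$ in $L^1$ uniformly for $t\leq m\exp(Ap/2\e)$, for every $m>0$.
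\item[(b)] \emph{Degenerate case $n>p$} \cite[Theorem 4.3]{FPS}. If the initial energy is at most $Nc_p+\e^k$, the same holds for $t\leq m\e^{-k}$. Here $k$ is any term of a certain sequence which starts at $0$ and increases strictly to $\gamma:=\frac{np}{n-p}-1$.
\end{itemize}

The difficulty in (a) is to prove that
\begin{equation}\label{eq:goal}
E_\e[u]\geq Nc_p-C\exp(-Ap/2\e)
\end{equation}
for every $u$ in a fixed $L^1$ neighborhood of $v$. The proof in \cite{FPS} follows Grant. One selects points on both sides of each jump where $u$ is near a well, replaces $u$ beyond these points by a minimizer $z$ of the energy, and distinguishes cases according to the range of $z$. The Euler--Lagrange equation then leads to a second order differential inequality for $(z-1)^2$. The maximum principle turns this into a decay estimate, which is finally converted back into an energy estimate. The bound needed in (b) is proved by an induction, as in \cite{BK}. Later work on related models \cite{FLP,FLS,DFS}, up to the recent paper \cite{CFL}, uses these bounds or adapts their proofs.

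We obtain \eqref{eq:goal} by integrating one pointwise inequality. Let $G$ be a primitive of $-(qF)^{1/q}$. The classical estimate $-G(u)_x\leq e_\e(u)$ of Modica and Mortola \cite{MM} and Bogomol'nyi \cite{Bog} spends all of the potential energy. If its left hand side is multiplied by a weight $\theta(x)\in(-1,1)$, only the fraction $|\theta|^q$ is spent, and the remainder can pay for the derivative of $\theta$. An explicit choice of $\theta$ gives
\[
-\big(\theta\,G(u)\big)_x\leq e_\e(u)
\]
to the right of an upward jump. This weight is exponentially close to $1$ at the jump and vanishes at distance $r$ from it, so nothing has to be known about the value of $u$ at either point. No minimizer, second order equation or selection of points is involved, and all $p>1$ are treated alike. The outcome is (a) for all $0<A<2r\lambda_p$. A similar first order argument gives (b) for all $0\leq k\leq\gamma$, endpoint included.

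Several ingredients are borrowed. The passage from a lower bound on the energy to slow motion is that of \cite{BK}, and our proof in the degenerate case may be seen as a continuous version of the iteration in that paper. Adding an exact derivative whose coefficient solves a Riccati equation is Legendre's device in the calculus of variations. For $p=2$, weighted forms of the Modica--Mortola estimate appear in the relative entropy method \cite{FLSim} and in calibration arguments for stationary solutions \cite{Cal}. The optimal exponential rate for $p=n=2$ is known from finer asymptotic analyses \cite{CP,BNN}. What is new here, to our knowledge, is the choice of a weight depending on the integral of $u$, and the resulting inequality of Lemma \ref{lem:half}.

The paper is organized as follows. Section \ref{sec:energy} collects elementary facts about the energy. Section \ref{sec:critical} contains the proof of the main result, Theorem \ref{thm:main}, and Section \ref{sec:degenerate} deals with the degenerate case. No result of \cite{FPS} is used.

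\section{Elementary properties of the energy}\label{sec:energy}

We consider data $u_0\in W^{1,p}(a,b)$, that is, data of finite energy. A solution of \eqref{eq:model}-\eqref{eq:data} is a function $u\in H^1_{\rm loc}([0,\infty);L^2(a,b))$ with $u(\cdot,0)=u_0$ such that, for almost every $t$, $u(\cdot,t)$ belongs to $W^{1,p}(a,b)$ and satisfies the equation weakly against all test functions in $W^{1,p}(a,b)$. The equation enters the proofs only through the usual dissipation identity.

\begin{lem}\label{lem:diss}
Every solution satisfies, for all $t\geq0$,
\begin{equation}\label{eq:diss}
\int_0^t\|u_t\|_{L^2}^2\,ds=\e\big(E_\e[u_0]-E_\e[u(\cdot,t)]\big).
\end{equation}
\end{lem}

\begin{proof}
For a regular solution, multiply \eqref{eq:model} by $u_t$ and integrate by parts. In general, use the chain rule \cite[Lemme 3.3]{Brezis}: if $J$ is proper, convex and lower semicontinuous on a Hilbert space $H$, $u\in H^1(0,T;H)$, $g\in L^2(0,T;H)$ and $g\in\partial J(u)$ almost everywhere, then $J(u)$ is absolutely continuous on $[0,T]$ with derivative $(g,u_t)_H$. Since $F\in C^1$ and $F''$ is bounded below on $\R\setminus\{\pm1\}$, the function $F(s)+\Lambda s^2/2$ is convex for large $\Lambda$. Take $H=L^2(a,b)$, $J=\e E_\e+\frac\Lambda2\|\cdot\|_{L^2}^2$ (equal to $+\infty$ outside $W^{1,p}$) and $g=\Lambda u-u_t$.
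\end{proof}

Next, define
\[
W(s):=\begin{cases}\big(qF(s)\big)^{1/q},&|s|\leq1,\\ 0,&|s|>1,\end{cases}
\qquad\qquad G(s):=\int_s^\infty W(\tau)\,d\tau .
\]
Then $G\in C^1(\R)$, $G\geq0$, $G'=-W$ and, because $W$ is even, $G(s)+G(-s)=c_p$. Set also
\[
\alpha:=\frac1q+\frac1n,\qquad \kappa:=\alpha\,(2n)^{1-1/n}q^{-1/q}.
\]
In the critical case $n=p$ we have $\alpha=1$ and $\kappa=(2p-2)^{1/q}$, so that $q\kappa=p\lambda_p$.

\begin{lem}\label{lem:pointwise}
For all real numbers $s,\xi,\theta$,
\begin{align}
\theta\,W(s)\,\xi&\leq\frac{\e^{p-1}|\xi|^p}{p}+|\theta|^q\,\frac{F(s)}\e,\label{eq:young}\\
\kappa\,s\,G(s)&\leq F(s)^\alpha.\label{eq:GF}
\end{align}
\end{lem}

\begin{proof}
For \eqref{eq:young}, apply Young's inequality to $\e^{1/q}|\xi|$ and $\e^{-1/q}|\theta|W(s)$, and use $W^q\leq qF$. The left hand side of \eqref{eq:GF} is nonpositive unless $0<s<1$. On that interval, direct differentiation gives $-(F^\alpha)'(s)=\kappa sW(s)$, whence
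$F(s)^\alpha=\kappa\int_s^1\tau W(\tau)\,d\tau\geq\kappa sG(s)$.
\end{proof}

Finally, we cut each layer in two at the jump of $v$. Let $\sigma_i\in\{-1,1\}$ be the value of $v$ just to the right of $h_i$. Given $u\in W^{1,p}(a,b)$, put
\[
w_i^\pm(x):=\pm\sigma_i\,u(h_i\pm x),\qquad 0\leq x\leq r .
\]
Since $F$ is even, $w_i^-(0)=-w_i^+(0)$ and $|w_i^\pm(x)-1|=|u-v|(h_i\pm x)$ for $0<x<r$, we have
\begin{equation}\label{eq:cut}
\begin{gathered}
E_\e[u]\geq\sum_{i,\pm}\int_0^re_\e(w_i^\pm)\,dx,\qquad
\sum_{i,\pm}G\big(w_i^\pm(0)\big)=Nc_p,\\
\int_0^rw_i^\pm\,dx\geq r-\|u-v\|_{L^1}.
\end{gathered}
\end{equation}

\section{The critical case $n=p$: persistence for exponentially long times}\label{sec:critical}

In this section $n=p$. Let $\Theta$ be the solution of
\[
\Theta'=1-|\Theta|^q,\qquad\Theta(0)=0;
\]
for $p=2$ it is the hyperbolic tangent. Since $\pm1$ are equilibria, $\Theta$ is defined on $\R$, takes values in $(-1,1)$ and is increasing. For $z\geq0$ we have
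$\big(\log(1-\Theta^q)\big)'=-q\Theta^{q-1}\leq-q\Theta^q=q(\Theta'-1)$, and an integration gives
\begin{equation}\label{eq:Theta}
1-\Theta(z)\leq1-\Theta(z)^q\leq\exp(q-qz),\qquad z\geq0.
\end{equation}
The following lemma is the heart of the proof.

\begin{lem}\label{lem:half}
For every $\e>0$ and every $w\in W^{1,p}(0,r)$,
\[
\int_0^re_\e(w)\,dx\geq G\big(w(0)\big)\;\Theta\Big(\frac\kappa\e\int_0^rw\,dx\Big).
\]
\end{lem}

\begin{proof}
Let $\theta(x):=\Theta\big(\frac\kappa\e\int_x^rw\big)$. Then $|\theta|<1$ and $\theta'=-\frac\kappa\e\,w\,(1-|\theta|^q)$. By \eqref{eq:GF} with $\alpha=1$ and by \eqref{eq:young}, almost everywhere
\begin{align*}
-\big(\theta\,G(w)\big)'&=(1-|\theta|^q)\,\frac{\kappa\,w\,G(w)}\e+\theta\,W(w)\,w'\\
&\leq(1-|\theta|^q)\,\frac{F(w)}\e+\frac{\e^{p-1}|w'|^p}p+|\theta|^q\,\frac{F(w)}\e=e_\e(w).
\end{align*}
Integrate over $(0,r)$ and use $\theta(r)=0$.
\end{proof}

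\begin{prop}\label{prop:lower}
Let $A\in(0,2r\lambda_p)$ and $\delta:=r-A/(2\lambda_p)$. If $u\in W^{1,p}(a,b)$ and $\|u-v\|_{L^1}\leq\delta$, then for every $\e>0$
\begin{equation}\label{eq:lower}
E_\e[u]\geq Nc_p-C_0\exp(-Ap/2\e),\qquad C_0:=Nc_p\exp(q).
\end{equation}
\end{prop}

\begin{proof}
Lemma \ref{lem:half} and \eqref{eq:cut} give $E_\e[u]\geq Nc_p\,\Theta\big(\kappa(r-\delta)/\e\big)$. Now use \eqref{eq:Theta} and $q\kappa(r-\delta)=p\lambda_p(r-\delta)=Ap/2$.
\end{proof}

The hypotheses on the initial data are those of \cite[Definition 3.3]{FPS}, with a larger range of $A$.

\begin{defn}\label{def:layer}
A family $u_0^\e\in W^{1,p}(a,b)$ has an \emph{$N$-transition layer structure with rate $A$} if $\|u_0^\e-v\|_{L^1}\to0$ as $\e\to0$ and there is $C>0$ such that, for all small $\e$,
\begin{equation}\label{eq:upper}
E_\e[u_0^\e]\leq Nc_p+C\exp(-Ap/2\e).
\end{equation}
\end{defn}

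\begin{thm}[metastability in the critical case]\label{thm:main}
Let $n=p>1$ and $A\in(0,2r\lambda_p)$. Let $u^\e$ solve \eqref{eq:model}-\eqref{eq:data} with initial data $u_0^\e$ having an $N$-transition layer structure with rate $A$. Then, for every $m>0$,
\[
\sup_{0\leq t\leq m\exp(Ap/2\e)}\|u^\e(\cdot,t)-v\|_{L^1}\xrightarrow[\e\to0]{}0.
\]
\end{thm}

\begin{proof}
Write $\omega:=\exp(-Ap/2\e)$, let $\delta$ be as in Proposition \ref{prop:lower}, and take $\e$ so small that \eqref{eq:upper} holds and $\|u_0^\e-v\|_{L^1}<\delta$. The solution is continuous in time with values in $L^1$, so there is a largest $T\in[0,m/\omega]$ such that $\|u^\e(\cdot,t)-v\|_{L^1}\leq\delta$ on $[0,T]$. For $t\leq T$, the Cauchy--Schwarz inequality, \eqref{eq:diss}, \eqref{eq:lower} and \eqref{eq:upper} yield
\[
\|u^\e(\cdot,t)-u_0^\e\|_{L^1}^2\leq(b-a)\,t\int_0^t\|u_t^\e\|_{L^2}^2\,ds
\leq(b-a)\,\frac m\omega\,\e\,(C+C_0)\,\omega .
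\]
Therefore
\[
\sup_{0\leq t\leq T}\|u^\e(\cdot,t)-v\|_{L^1}\leq\|u_0^\e-v\|_{L^1}+\sqrt{(b-a)\,m\,(C+C_0)\,\e}.
\]
The right hand side tends to zero with $\e$. Once it is smaller than $\delta$, continuity and the maximality of $T$ force $T=m/\omega$, and the theorem follows.
\end{proof}

\subsection{Layered data and optimality of the lower bound}\label{sub:sharp}
This subsection is not needed for the proof. It uses the profiles of \cite[Proposition 3.7]{FPS} to show that the rate in \eqref{eq:lower} cannot be improved. The standing wave $\Phi_\e$ is defined by
\begin{equation}\label{eq:wave}
\e\Phi_\e'=\big(qF(\Phi_\e)\big)^{1/p},\qquad\Phi_\e(0)=0,
\end{equation}
and it satisfies $e_\e(\Phi_\e)=qF(\Phi_\e)/\e=-G(\Phi_\e)'$. Divide $[a,b]$ into $N$ cells at the midpoints between consecutive jumps, and let $u_0^\e(x):=\sigma_i\Phi_\e(x-h_i)$ on the $i$-th cell. This function is continuous and tends to $v$ in $L^1$. If $\ell_1,\dots,\ell_{2N}$ are the distances from the jumps to the ends of their cells, then
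\begin{equation}\label{eq:glued}
E_\e[u_0^\e]=Nc_p-\sum_{j=1}^{2N}G\big(\Phi_\e(\ell_j)\big).
\end{equation}
In particular, these data satisfy Definition \ref{def:layer} for every $A$.

Now take the largest admissible $r$, namely $r=\min_j\ell_j$. For $n=p$ we have $\Phi_\e(x)=\tanh(\lambda_px/2\e)$, so $1-\Phi_\e(r)\geq\exp(-\lambda_pr/\e)$. Moreover, $\kappa W(s)=(1-s^2)^{p-1}$ gives $G(s)\geq(1-s)^p/(p\kappa)$ on $[0,1]$. Hence
\[
E_\e[u_0^\e]\leq Nc_p-\frac1{p\kappa}\exp(-p\lambda_pr/\e),
\]
and \eqref{eq:lower} fails for $A>2r\lambda_p$, whatever the constants $\delta,C_0>0$.

\section{The degenerate case $n>p$: persistence for algebraically long times}\label{sec:degenerate}

In this section $n>p$. Then $0<\alpha<1$ and
\[
\gamma=\frac{np}{n-p}-1=\frac\alpha{1-\alpha},\qquad\frac1\alpha=1+\frac1\gamma .
\]
Here the weight can be dispensed with.

\begin{prop}\label{prop:lower-deg}
If $u\in W^{1,p}(a,b)$ and $\|u-v\|_{L^1}\leq r/2$, then for every $\e>0$
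\[
E_\e[u]\geq Nc_p-2NK\e^\gamma,\qquad K:=(2/\kappa)^{\gamma+1}(\gamma/r)^\gamma .
\]
\end{prop}

\begin{proof}
Let $w$ be one of the functions $w_i^\pm$, and set
\[
y(x):=G\big(w(0)\big)-\int_0^xe_\e(w).
\]
By \eqref{eq:cut}, the mean value of $w$ is at least $1/2$, and it suffices to prove that $y(r)\leq K\e^\gamma$. We may assume $y(r)>0$, so that $y>0$ on $[0,r]$. Integrating \eqref{eq:young} with $\theta=1$ gives $y\leq G(w)$. By \eqref{eq:GF},
\[
-\e y'\geq F(w)\geq\big(\kappa\max\{w,0\}\,y\big)^{1/\alpha},
\quad\text{that is,}\quad
\gamma\e\,\big(y^{-1/\gamma}\big)'\geq\big(\kappa\max\{w,0\}\big)^{1/\alpha}.
\]
Integrating over $(0,r)$ and using Jensen's inequality, we get $\gamma\e\,y(r)^{-1/\gamma}\geq r(\kappa/2)^{1/\alpha}$. Since $\gamma/\alpha=\gamma+1$, this is the required bound.
\end{proof}

\begin{thm}[algebraic slow motion in the degenerate case]\label{thm:deg}
Let $n>p>1$ and $0\leq k\leq\gamma$. Let $u^\e$ solve \eqref{eq:model}-\eqref{eq:data} with initial data such that $\|u_0^\e-v\|_{L^1}\to0$ and $E_\e[u_0^\e]\leq Nc_p+C\e^k$ for some $C>0$ and all small $\e$. Then, for every $m>0$,
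\[
\sup_{0\leq t\leq m\e^{-k}}\|u^\e(\cdot,t)-v\|_{L^1}\xrightarrow[\e\to0]{}0.
\]
\end{thm}

\begin{proof}
For $\e\leq1$ we have $\e^\gamma\leq\e^k$. The proof of Theorem \ref{thm:main} thus applies with $\omega=\e^k$, $\delta=r/2$ and $C_0=2NK$, using Proposition \ref{prop:lower-deg} in place of Proposition \ref{prop:lower}.
\end{proof}

\begin{rem}
The exponent in Proposition \ref{prop:lower-deg} is also optimal. Formula \eqref{eq:glued} remains valid for $n>p$. For fixed $\ell>0$ and $\e\leq1$, equation \eqref{eq:wave} gives $1-\Phi_\e(\ell)\geq c\,\e^{p/(n-p)}$, while $G(s)\geq c\,(1-s)^{n\alpha}$ on $[0,1]$, for some $c>0$. As $n\alpha p/(n-p)=\gamma$, the data of Section \ref{sub:sharp} have energy at most $Nc_p-c'\e^\gamma$ with $c'>0$. In both cases the optimality refers to the energy bound; we make no claim that the persistence times are optimal.
\end{rem}

\end{document}
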